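\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{geometry,enumitem}

\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\roman*)}}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{ex}{Examples}

\begin{document}

\title{Identifiability of $\Lambda$-coalescents\\ with an unknown population history}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

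\begin{abstract}
\noindent
Multiple mergers and changes of population size leave similar traces in a sample of genes. We ask whether the measure $\Lambda$ of a $\Lambda$-coalescent can be recovered from expected mutation counts when the population history is unknown and possibly random. For coalescents without a dust component, we prove that the frequency spectrum of pairs of linked sites determines $\Lambda$ up to the unit of time. Neither regularity of $\Lambda$ nor a parametric form of the history is assumed. The proof rests on the second-order dependence between an external branch and the rest of the tree. Two sites are needed: we construct a coalescent with multiple mergers and constant population size whose expected site frequency spectrum equals, for every sample size, that of Kingman's coalescent with a smooth history. Finally, with or without dust, we give exact finite-sample formulae for ratios of merger rates in which the history cancels. The first of them expresses the odds of a triple against a binary merger through pairs of mutations in four sequences.

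\bigskip
\noindent\emph{AMS 2020 subject classification:} 60J90 (primary), 60J27, 62M05, 92D10\\
\noindent\emph{Keywords:} $\Lambda$-coalescent, dustless coalescent, Kingman's coalescent, variable population size, identifiability, site frequency spectrum, linked sites, external branch lengths
\end{abstract}

\section{Introduction and main results}

Genetic samples often contain more rare variants than Kingman's coalescent \cite{Kin82} predicts. One explanation is that the population size has changed. Another is that many lineages can merge at once, as they do in the $\Lambda$-coalescents of Pitman \cite{Pit99} and Sagitov \cite{Sag99}, which describe skewed reproduction and rapid adaptation. Both effects can lengthen the external branches of the genealogy relative to the internal ones, and both may be present together. In this paper we determine how many linked sites must be looked at jointly in order to separate them.

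\medskip

Let $\Lambda\neq0$ be a finite measure on $[0,1]$, let $(\Pi(t),\,t\ge0)$ be the $\Lambda$-coalescent, and write $\Pi_n$ for its restriction to $[n]:=\{1,\ldots,n\}$. The chain $\Pi_n$ starts from singletons, and in a state with $b$ blocks each group of $k\ge2$ blocks merges at rate
\[\lambda_{b,k}:=\int_{[0,1]}p^{k-2}(1-p)^{b-k}\,\Lambda(dp).\]
The total jump rate and the rate of decrease are
\[\lambda_b:=\sum_{k=2}^b\binom bk\lambda_{b,k}\qquad\text{and}\qquad \mu(b):=\sum_{k=2}^b(k-1)\binom bk\lambda_{b,k}.\]
The coalescent has no dust component, or is \emph{dustless}, if $\int p^{-1}\Lambda(dp)=\infty$. This covers Kingman's coalescent $\Lambda=\delta_0$, the Bolthausen-Sznitman coalescent and the Beta$(2-\alpha,\alpha)$-coalescents with $1<\alpha<2$. Throughout, we assume that
\[\Lambda(\{1\})=0.\]
An atom at $1$ merely collapses the tree at an independent exponential time, just as a total bottleneck would.

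A \emph{history} is a right-continuous process $(\eta(t),\,t\geq0)$, independent of $\Pi$, with $0<\eta(t)\le\eta^*$ for some constant $\eta^*<\infty$. It converts coalescent time $t$ into real time
\[R(t):=\int_0^t\eta(s)\,ds.\]
Thus, at real time $R(t)$, mergers are governed by $\Lambda/\eta(t)$. In Kingman's case $\eta(t)$ is the relative population size; for population models leading to other $\Lambda$, see \cite{Fre20}. We call $(\Lambda,\eta)$ a \emph{model}. For $c>0$, the model $(c\Lambda,c\,\eta(c\,\cdot))$ produces the same tree, so at best $\Lambda$ can be recovered up to a factor.

For $\emptyset\ne A\subsetneq[n]$, the branch that supports exactly the leaves in $A$ has length
\[\ell^n_A:=\int_0^\infty \I\{A\in\Pi_n(t)\}\,\eta(t)\,dt.\]
We abbreviate $\ell^n_{\{1,2\}}$ to $\ell^n_{12}$, and so on. Mutations fall on the tree as a Poisson process of rate one, each at a new site; any other rate can be absorbed into $\eta$. The expected number of $k$-tuples of distinct mutations with sets of carriers $A_1,\ldots,A_k$ is then
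\[\E\big[\ell^n_{A_1}\cdots\ell^n_{A_k}\big].\]
We call the collection of these numbers, for all $n$ and all $A_1,\ldots,A_k$, the \emph{$k$-site spectrum} of the model. The one-site spectrum is the usual expected site frequency spectrum. The two-site spectrum classifies pairs of mutations by their numbers of carriers and by whether they are nested or disjoint \cite{Sar15,Fer16}. These are the quantities that one estimates by averaging over many independent short loci with known ancestral alleles.

\medskip

Eldon et al.\ \cite{EBBF15} asked whether the site frequency spectrum separates population growth from multiple mergers, and found numerically that it does so for some standard parametric families; see also \cite{Kos18,MHAJ18}. Spence, Kamm and Song \cite{SKS16} proved identifiability results for $\Lambda$ when the history is constant, and for the history when $\Lambda$ is known. Second moments of the spectrum were computed in \cite{Fu95,BBE13}. The idea of using pairs of linked sites to tell multiple mergers from demography is due to Rice, Novembre and Desai \cite{RND18}, whose evidence is numerical. Recently Lin \cite{Lin26} recovered the law of a genealogy from the full law of nested mutation counts, which is much richer information than a spectrum. To our knowledge, it has remained open whether spectra of any fixed order determine $\Lambda$ when both $\Lambda$ and $\eta$ are unrestricted.

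Our main result answers this question for dustless coalescents.

\begin{theorem}\label{main}
Let $(\Lambda,\eta)$ and $(\widetilde\Lambda,\widetilde\eta)$ be two models with the same two-site spectrum. If the $\Lambda$-coalescent has no dust component, then $\widetilde\Lambda=c\Lambda$ for some $c>0$.
\end{theorem}

Once $\Lambda$ is known, the sign-change method of Bhaskar and Song \cite{BS14}, used also in \cite{SKS16}, applies to the history.

\begin{cor}\label{joint}
In Theorem \ref{main}, suppose in addition that $\Lambda$ and $\widetilde\Lambda$ are probability measures, that both histories are deterministic and that the one-site spectra agree. If $\eta-\widetilde\eta$ changes sign only finitely often, then $(\Lambda,\eta)=(\widetilde\Lambda,\widetilde\eta)$.
\end{cor}

In particular, measure and history are jointly identifiable among histories made of finitely many epochs of constant size or exponential growth.

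The next theorem shows that two sites cannot be replaced by one, even if we only want to know whether multiple mergers occur at all. It also shows that growth alone never causes this confusion.

\begin{theorem}\label{one}
\begin{enumerate}
\item There are a measure $\Lambda(dp)=\delta_0(dp)+f(p)\,dp$, with $f$ continuous and positive on $(0,1)$, and a smooth deterministic history $\eta$, equal to $1$ outside a compact set, such that $(\Lambda,1)$ and $(\delta_0,\eta)$ have the same one-site spectrum.
\item If $(\Lambda,1)$ and $(\delta_0,\eta)$ have the same one-site spectrum, where $\eta$ is deterministic and non-increasing, then $\Lambda$ is a multiple of $\delta_0$.
\end{enumerate}
\end{theorem}

The equality in (i) is exact and holds for all sample sizes at once. Myers, Fefferman and Patterson \cite{MFP08} showed that two histories of Kingman's coalescent can share their one-site spectrum. Here the two models differ even in the shapes of the trees that they can produce.

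\medskip

Theorem \ref{main} comes from a result on external branches. Let
\[T^n_i:=\inf\{t\ge0:\{i\}\notin\Pi_n(t)\},\]
so that $\ell^n_i=R(T^n_i)$. Diehl and Kersting \cite{DK19b} proved that in the dustless case finitely many of the $T_i^n$ are asymptotically independent and of order $n/\mu(n)$, with a distribution governed by the growth of $\mu$ alone. At this order, therefore, almost everything about $\Lambda$ is lost. We show that all of $\Lambda$ reappears at the next order. Let $\tau_m$ be the absorption time of $\Pi_m$, with $\tau_1=0$, and put
\[H_m:=R(\tau_m),\qquad h_m:=\E[\eta(0)H_m],\qquad L(x):=\sum_{2\le b\le x}\frac b{\mu(b)}\,.\]
Thus $H_m$ is the height of the subtree spanned by $[m]$. For $\eta=1$, the quantity $L(n)$ is the asymptotic total length of the tree \cite{DK19a}. We compare a leaf outside $[m]$ with a leaf inside.

\begin{theorem}\label{ext}
For a $\Lambda$-coalescent without a dust component, any history and fixed $m\ge2$, we have as $n\to\infty$
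\begin{align}
\frac{\mu(n)}n\,\E\big[\ell^n_n\,H_m\big]&=h_m+o(1),\label{first}\\
\frac{\mu(n)}{L(n)}\,\E\big[(\ell^n_1-\ell^n_n)\,H_m\big]&=\int_{[0,1)}\frac{L((1-p)n)}{L(n)}\,P_m(p)\,\Lambda(dp)+o(1),\label{second}
\end{align}
where
\[P_m(p):=\sum_{k=2}^m\binom{m-1}{k-1}(h_{m-k+2}-h_{m-k+1})\,p^{k-2}(1-p)^{m-k}\]
is a polynomial of degree exactly $m-2$.
\end{theorem}

The history enters both formulae only through the numbers $h_m$. Formula \eqref{first} reveals these numbers and the growth of $\mu$, up to a common factor, and then \eqref{second} becomes a moment problem for $\Lambda$. If $\mu$ is regularly varying with exponent $\alpha\in[1,2]$, the right-hand side of \eqref{second} converges to $\int(1-p)^{2-\alpha}P_m(p)\,\Lambda(dp)$.

\medskip

Our last theorem needs no limit and allows for dust. For $n\ge4$, let $U_n:=\prod_{j=4}^{n-1}\ell^n_{[j]}$, an empty product being $1$, and
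\[a_n:=\E\big[(\ell^n_{123})^2\,U_n\big],\qquad
b_n:=\E\big[\ell^n_{12}(\ell^n_{34}-2\ell^n_{123})\,U_n\big],\qquad
c_n:=\E\Big[(\ell^{n-1}_{12})^2\prod_{j=3}^{n-2}\ell^{n-1}_{[j]}\Big].\]
These three numbers can be read off from the $(n-2)$-site spectrum.

\begin{theorem}\label{exact}
For every model $(\Lambda,\eta)$ and every $n\ge4$,
\[\frac{2a_n-3b_n}{2c_n-(n-1)b_n}=\frac{\lambda_{n,3}}{\lambda_{n-1,2}},\]
and the denominators are positive.
\end{theorem}

The right-hand side equals $1-\lambda_{n,2}/\lambda_{n-1,2}$. Hence the spectra of at most $k$ sites in samples of size at most $k+2$ give the first $k-1$ moments of the probability measure $(1-p)\Lambda(dp)/\lambda_{3,2}$ explicitly.

The case $n=4$ has a simple form. In a sample of four, count the unordered pairs of mutations of the following kinds: $Z_{33}$ pairs in which both have three carriers, $Z_{23}$ pairs with two and three carriers, $Z_{22}$ pairs with the same two carriers, and $Z_{2|2}$ pairs with two carriers each and none in common.

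\begin{cor}\label{four}
For every model $(\Lambda,\eta)$,
\begin{equation}\label{odds}
\frac{\E[2Z_{33}+Z_{23}-2Z_{2|2}]}{\E[2Z_{22}+Z_{23}]}=\frac{4\lambda_{4,3}}{6\lambda_{4,2}}\,.
\end{equation}
In particular, whatever the history, the numerator on the left vanishes if $\Lambda$ is a multiple of $\delta_0$ and is strictly positive otherwise.
\end{cor}

The right-hand side is the odds of a triple against a binary merger among four lineages. Replacing the expectations by sums over independent loci gives a strongly consistent estimator, and no demographic model has to be fitted. The formula does not use singletons, which are easily confused with sequencing errors.

\begin{ex}
\begin{enumerate}
\item For the Beta$(2-\alpha,\alpha)$-coalescent with $0<\alpha<2$, the ratio \eqref{odds} equals $\frac{2(2-\alpha)}{3(1+\alpha)}$ and determines $\alpha$. For the Bolthausen-Sznitman coalescent it is $1/3$.
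\item For $\Lambda=\delta_p$ with $0<p<1$, the ratio equals $\frac{2p}{3(1-p)}$ and determines $p$.
\end{enumerate}
\end{ex}

So two sites suffice within these families, dust or not. We do not know whether they suffice for all coalescents with dust.

\medskip

A few words on the proofs. The moments of $T_n^n$ are controlled by a summation identity in which the weights add up to $\mu(n)$. It shows that the second moment comes from short branches, so that the history may be frozen at time $0$. The difference in \eqref{second} is produced by mergers within $[m]$ that occur while leaf $n$ is still external. To leading order there is just one such merger, and so $\Lambda$ enters linearly. Theorem \ref{exact} combines an exchange of two blocks with two linear differential equations that have proportional solutions. For Theorem \ref{one} (i) we prescribe the spectrum and solve for $\Lambda$. This is a linear problem, and the difficulty is to keep its solution positive.

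Section \ref{sec_pre} collects some preliminaries, and Section \ref{sec_mom} contains the moment calculations. Theorems \ref{ext} and \ref{main} and Corollary \ref{joint} are proved in Section \ref{sec_main}. Sections \ref{sec_exact} and \ref{sec_one}, which do not depend on Sections \ref{sec_mom} and \ref{sec_main}, prove Theorems \ref{exact} and \ref{one}.

\section{Properties of the rate of decrease and of the heights}\label{sec_pre}

The following identities are immediate from the definitions:
\begin{equation}\label{rates}
\lambda_{b,k}=\lambda_{b+1,k}+\lambda_{b+1,k+1},\qquad \lambda_{b+1}-\lambda_b=b\,\lambda_{b+1,2}>0,\qquad \sum_{k=2}^b\binom k2\binom bk\lambda_{b,k}=\binom b2\lambda_{2,2}.
\end{equation}
By \cite[Lemma 3.1]{DK19b},
\begin{equation}\label{mono}
\frac{\mu(b)}b\ \text{ is non-decreasing and }\ \frac{\mu(b)}{b(b-1)}\ \text{ is non-increasing,}
\end{equation}
and $\mu(b)/b\to\infty$ in the dustless case.

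\begin{lem}\label{L}
In the dustless case the following hold as $n\to\infty$.
\begin{enumerate}
\item $L(n)\to\infty$, $\ L(n)=o(n)$ and $\ \sum_{b=2}^nL(b)/\mu(b)=o(L(n))$.
\item $L(qn)\ge(q+o(1))L(n)$ for $0\le q\le1$. If $x_n\sim y_n\to\infty$, then $L(x_n)\sim L(y_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
The terms $b/\mu(b)$ tend to $0$ and, by \eqref{mono}, are at least a constant times $1/b$. This gives the first two claims of (i). Hence $L(b)/\mu(b)=o(b/\mu(b))$, and summation gives the third. Since the terms are non-increasing, so is $L(n)/(n-1)$, which implies (ii).
\end{proof}

For $2\le m\le n$, following the lineage of leaf $1$ shows that
\begin{equation}\label{height}
H_m=\sum_{A\subset[n]:\ 1\in A,\ [m]\not\subset A}\ell^n_A.
\end{equation}
In particular, the expectations in Theorem \ref{ext} are determined by the two-site spectrum. Next, let $Y_t$ be the asymptotic frequency of the block of $\Pi(t)$ that contains $1$. By exchangeability and de Finetti's theorem,
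\begin{equation}\label{Y}
\PP(A\in\Pi_n(t))=\E\big[Y_t^{\#A-1}(1-Y_t)^{n-\#A}\big]\qquad\text{and}\qquad\PP(\tau_m>t)=\E\big[1-Y_t^{m-1}\big].
\end{equation}
The second statement of the next lemma was observed in \cite{SKS16}.

\begin{lem}\label{span}
For $\emptyset\neq A\subsetneq[n]$, the function $\PP(A\in\Pi_n(\cdot))$ is a linear combination of the functions $\PP(\tau_m>\cdot)$, $2\le m\le n$, with coefficients not depending on $\Lambda$. The one-site spectrum and the sequence $(\E[H_m])_{m\ge2}$ determine each other.
\end{lem}

\begin{proof}
The polynomial $y^{\#A-1}(1-y)^{n-\#A}$ vanishes at $1$, so it lies in the span of the $1-y^{m-1}$, $2\le m\le n$. Now use \eqref{Y}. For the second statement, integrate against $\E[\eta(t)]\,dt$, and use \eqref{height} for the converse.
\end{proof}

\section{Moment calculations for an external branch}\label{sec_mom}

In this section we work in coalescent time. Let $N_n(t):=\#\Pi_n(t)$ and $T:=T^n_n$. For a non-increasing function $g:\{2,3,\ldots\}\to[0,\infty)$, define
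\[G(n):=\sum_{b=2}^ng(b)\qquad\text{and}\qquad Vg(n):=\E\Big[\int_0^{T}g(N_n(t))\,dt\Big],\]
with $G(1)=0$.

\begin{lem}\label{occ}
\begin{enumerate}
\item The function $Vg$ is non-increasing, and $Vg(n)\le G(n)/\mu(n)$ for $n\ge2$.
\item If $\gamma_n>0$ are numbers with $G(n)=O(\gamma_n)$ and $\sum_{b=2}^nG(b)/\mu(b)=o(\gamma_n)$, then
\[\mu(n)\,Vg(n)=G(n)+o(\gamma_n).\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) By exchangeability, we may replace $T$ by $T_1^n$ in the definition of $Vg$. As $n$ grows, $T^n_1$ can only decrease and $N_n(t)$ can only increase. So $Vg$ is non-increasing.

Let $F(n):=\E[\int_0^\infty G(N_n(t))\,dt]<\infty$. Since $N_n(t)-N_{n-1}(t)=\I\{T^n_n>t\}$, we have $Vg(n)=F(n)-F(n-1)$. Conditioning on the first jump therefore gives
\begin{equation}\label{key}
G(n)=\sum_{k=2}^n\binom nk\lambda_{n,k}\big(F(n)-F(n-k+1)\big)=\sum_{b=2}^nQ_{n,b}\,Vg(b),
\end{equation}
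where $Q_{n,b}$ is the rate at which the number of blocks jumps from $n$ to a value less than $b$. We have $\sum_{b=2}^nQ_{n,b}=\mu(n)$, and the bound follows from monotonicity.

(ii) Fix $\e>0$ and let $n':=\lceil(1+\e)n\rceil$. A jump from $n'$ to a value less than $n$ merges more than $\e n$ blocks. By the last identity in \eqref{rates}, there is thus a constant $C_\e$ with $Q_{n',b}\le C_\e$ for all $b\le n$. From \eqref{key} and (i),
\[G(n)\le G(n')\le C_\e\sum_{b=2}^n\frac{G(b)}{\mu(b)}+\mu(n')\,Vg(n).\]
By \eqref{mono}, $\mu(n')\le((1+\e)^2+o(1))\mu(n)$. Letting $\e\to0$ gives the lower bound that matches (i).
\end{proof}

Put $e_r(n):=\E[T^r]/r!$ for $r=0,1,2,3$. The first formula below is the counterpart in expectation of the law of large numbers for the total external length in \cite{DK19a}.

\begin{lem}\label{moments}
In the dustless case, as $n\to\infty$,
\[e_1(n)\sim\frac n{\mu(n)},\qquad e_2(n)\sim\frac{L(n)}{\mu(n)},\qquad e_3(n)=o\Big(\frac{L(n)}{\mu(n)}\Big).\]
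\end{lem}

\begin{proof}
The identity $T^r=r\int_0^T(T-t)^{r-1}dt$ and the Markov property give $e_r=Ve_{r-1}$. Apply Lemma \ref{occ} (ii) to $g=e_0$ with $\gamma_n=n$, and then to $g=e_1$ with $\gamma_n=L(n)$. Lemma \ref{L} (i) supplies the hypotheses. It also gives
\begin{equation}\label{sume2}
\sum_{b=2}^ne_2(b)=o(L(n)),
\end{equation}
so the last claim follows from Lemma \ref{occ} (i).
\end{proof}

We now look at mergers in a fixed subsample during the lifetime of the external branch. Fix $m\ge2$ and let $n>m$. Let $\sigma$ and $\sigma'$ be the first and second jump times of $\Pi_m$, with $\sigma'=\infty$ if there is no second jump. For $B\subset[m]$, let $\pi_B$ be the partition of $[m]$ into $B$ and singletons.

\begin{prop}\label{merger}
In the dustless case the following hold as $n\to\infty$.
\begin{enumerate}
\item $\E[(T-\sigma)^+]=O(L(n)/\mu(n))$ and $\ \E[(T-\sigma')^+]=o(L(n)/\mu(n))$.
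\item For $B\subset[m]$ with $\#B=k\ge2$,
\[\mu(n)\int_0^\infty\PP\big(T>t,\ \Pi_m(t)=\pi_B\big)\,dt=\int L((1-p)n)\,p^{k-2}(1-p)^{m-k}\,\Lambda(dp)+o(L(n)).\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $q:=1-p$. Before time $T\wedge\sigma$, the leaves $1,\ldots,m$ and $n$ lie in $m+1$ different blocks. Suppose there are $b$ blocks in all. Consider the mergers that, among those $m+1$ blocks, involve exactly the ones meeting $B$, and that leave out exactly $i$ of the other blocks. They have total rate
\[\int p^{k-2}q^{m-k+1}\binom{b-m-1}iq^ip^{b-m-1-i}\,\Lambda(dp)\]
and result in $m-k+2+i$ blocks. Let $S_j$ count the successes in the first $j$ of a sequence of independent trials with success probability $q$. For positive non-increasing $g$, the compensation formula gives
\begin{equation}\label{comp}
\E\big[g(N_n(\sigma));\ \sigma<T,\ \Pi_m(\sigma)=\pi_B\big]=\E\Big[\int_0^{T\wedge\sigma}g_k(N_n(t))\,dt\Big],
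\end{equation}
where
\[g_k(b):=\int p^{k-2}q^{m-k+1}\,\E\big[g(m-k+2+S_{(b-m-1)^+})\big]\,\Lambda(dp),\qquad b\ge2.\]
The function $g_k$ is non-increasing. Its partial sums $G_k$ telescope, because for integers $r\ge1$
\[q\,\E[g(r+1+S_j)]=\E[G(r+S_{j+1})]-\E[G(r+S_j)].\]
We obtain
\begin{equation}\label{Gk}
G_k(n)=\int p^{k-2}q^{m-k}\,\E\big[G(m-k+1+S_{n-m})\big]\,\Lambda(dp)+O(1).
\end{equation}
The argument of $G$ is at most $n$, so $G_k(n)=O(G(n))$. Summing \eqref{comp} over $B$ and using Lemma \ref{occ} (i), we find
\begin{equation}\label{bound}
\E\big[g(N_n(\sigma));\ \sigma<T\big]=O\big(G(n)/\mu(n)\big).
\end{equation}
In particular, by \eqref{sume2},
\begin{equation}\label{small}
\E\big[e_2(N_n(\sigma));\ \sigma<T\big]=o\big(L(n)/\mu(n)\big).
\end{equation}

(i) By the strong Markov property, the first claim is \eqref{bound} with $g=e_1$. By Lemma \ref{moments}, it may be restated as $\E[(T-\sigma)^+]\le C_m\,e_2(n)$ for all $n>m$. On $\{\sigma<T,\ N_m(\sigma)\ge2\}$ we apply this to the coalescent restarted at $\sigma$, with $N_n(\sigma)$ and $N_m(\sigma)$ in place of $n$ and $m$. This bounds $\E[(T-\sigma')^+]$ by a constant times the left-hand side of \eqref{small}.

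(ii) Let $g=e_1$. By (i), the time integral in (ii) differs from the left-hand side of \eqref{comp} by $o(L(n)/\mu(n))$. The right-hand side of \eqref{comp} equals
\[Vg_k(n)-\E\big[Vg_k(N_n(\sigma));\ \sigma<T\big].\]
Since $Vg_k\le G_k/\mu=O(e_2)$, the second term is $o(L(n)/\mu(n))$ by \eqref{small}. For the first, Lemmas \ref{occ} (ii) and \ref{L} (i) give $\mu(n)Vg_k(n)=G_k(n)+o(L(n))$. Finally, $G\le L$ and $G(n)\sim L(n)$. For each $q>0$, the strong law of large numbers and Lemma \ref{L} (ii) thus show that
\[\frac{G(m-k+1+S_{n-m})-L(qn)}{L(n)}\longrightarrow0\qquad\text{a.s.}\]
This ratio lies in $[-1,1]$, and bounded convergence in \eqref{Gk} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{ext} and \ref{main}}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{ext}]
We keep the notation of Section \ref{sec_mom}. For $1\le j\le m$, let
\[h_j(t):=\E[\eta(t)R(t+\tau_j)]\qquad\text{and}\qquad\Delta(t):=t+\max_{j\le m}|h_j(t)-h_j|.\]
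As $\eta$ is bounded and right-continuous, $\Delta$ grows at most linearly and $\Delta(t)\to0$ as $t\to0$. So for every $\e>0$ there is a $C_\e$ with $\Delta(t)\le\e+C_\e t^2$. Since $\int_0^\infty t^2\,\PP(T>t)\,dt=2e_3(n)$, Lemma \ref{moments} and Proposition \ref{merger} (i) give
\begin{equation}\label{freeze}
\int_0^\infty\Delta(t)\,\PP(T>t)\,dt=o\Big(\frac n{\mu(n)}\Big),\qquad
\int_0^\infty\Delta(t)\,\PP(\sigma\le t<T)\,dt=o\Big(\frac{L(n)}{\mu(n)}\Big).
\end{equation}
Let $\mathcal F_t$ be generated by $\Pi(s)$, $s\le t$. We have $0\le R(\tau_m\vee t)-H_m\le\eta^*t\,\I\{\tau_m\le t\}$. The Markov property and the independence of $\eta$ and $\Pi$ therefore yield
\begin{equation}\label{markov}
\big|\E[\eta(t)H_m\mid\mathcal F_t]-h_{N_m(t)}(t)\big|\le(\eta^*)^2\,t\,\I\{\tau_m\le t\}.
\end{equation}

(a) We write $\ell^n_n=\int_0^\infty\eta(t)\I\{T>t\}\,dt$. By \eqref{markov} and \eqref{freeze},
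\begin{align*}
\E[\ell^n_nH_m]&=\int_0^\infty\E[h_{N_m(t)};\ T>t]\,dt+o\Big(\frac n{\mu(n)}\Big)\\
&=h_me_1(n)+O\big(\E[(T-\sigma)^+]\big)+o\Big(\frac n{\mu(n)}\Big).
\end{align*}
Because $L(n)=o(n)$, this proves \eqref{first}.

(b) Let $H^*$ be the height of the subtree spanned by $[m-1]\cup\{n\}$. Exchangeability gives
\[\E[\ell^n_1H_m]=\E[\ell^n_mH_m]=\E[\ell^n_nH^*].\]
On $\{T>t\}$, the set $[m-1]\cup\{n\}$ meets $N_{m-1}(t)+1\ge2$ blocks at time $t$, and so $\E[\eta(t)H^*\mid\mathcal F_t]=h_{N_{m-1}(t)+1}(t)$. If also $t<\sigma$, this equals $\E[\eta(t)H_m\mid\mathcal F_t]$ exactly. Only the times $\sigma\le t<T$ contribute to the difference, and \eqref{markov} and \eqref{freeze} give
\[\E[(\ell^n_1-\ell^n_n)H_m]=\int_0^\infty\E\big[h_{N_{m-1}(t)+1}-h_{N_m(t)};\ \sigma\le t<T\big]\,dt+o\Big(\frac{L(n)}{\mu(n)}\Big).\]
By Proposition \ref{merger} (i), we may discard the times $t\ge\sigma'$. For $\sigma\le t<\sigma'$, we have $\Pi_m(t)=\pi_B$ for some $B$ with $\#B=k\ge2$. If $m\notin B$, then $N_{m-1}(t)+1=N_m(t)$ and there is no contribution. For each of the $\binom{m-1}{k-1}$ sets $B$ that contain $m$, we have $N_{m-1}(t)=N_m(t)=m-k+1$. Proposition \ref{merger} (ii) now gives \eqref{second}.

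(c) It remains to find the degree of $P_m$. By \eqref{Y},
\[h_{i+2}-h_{i+1}=\int_0^\infty\E[\eta(0)\eta(t)]\ \E[Y_t^i(1-Y_t)]\,dt,\qquad i\ge0.\]
So the coefficient of $p^{m-2}$ in $P_m$ is
\[\sum_{i=0}^{m-2}\binom{m-1}i(-1)^i(h_{i+2}-h_{i+1})=\int_0^\infty\E[\eta(0)\eta(t)]\ \E\big[(1-Y_t)^m-(-Y_t)^{m-1}(1-Y_t)\big]\,dt.\]
Again by \eqref{Y}, the last expectation is at least
\[\PP\big(\{m+1\}\in\Pi_{m+1}(t)\big)-\PP\big([m]\in\Pi_{m+1}(t)\big).\]
The second event implies the first, and the partition into singletons belongs to the first only. Hence the difference is at least $e^{-\lambda_{m+1}t}$, and the coefficient is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We mark the quantities of the second model by a tilde. By \eqref{height}, the expectations in \eqref{first} and \eqref{second} are the same in both models.

First, the second model is dustless too. Otherwise leaf $3$ would merge at a rate bounded by $\int p^{-1}\widetilde\Lambda(dp)<\infty$, uniformly in $n$. Then $\inf_n\widetilde T^n_3>0$ a.s., and $\E[\widetilde\ell^n_n\widetilde H_2]=\E[\widetilde\ell^n_3\widetilde H_2]$ would stay bounded away from $0$. But this expectation tends to $0$ by \eqref{first} for the first model.

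So Theorem \ref{ext} applies to both models. Let $c:=\widetilde h_2/h_2$. Formula \eqref{first}, first for $m=2$ and then for all $m$, gives
\[\widetilde\mu(n)\sim c\,\mu(n),\qquad\widetilde h_m=c\,h_m,\qquad\text{and hence}\qquad\widetilde L(n)\sim L(n)/c,\qquad\widetilde P_m=c\,P_m.\]
The functions $p\mapsto L((1-p)n)/L(n)$ are monotone with values in $[0,1]$. By Helly's theorem, they converge pointwise along a subsequence to some function $w$, and $w(p)\ge1-p$ by Lemma \ref{L} (ii). The corresponding functions built from $\widetilde L$ have the same limit. Since $\widetilde\mu(n)/\widetilde L(n)\sim c^2\mu(n)/L(n)$, passing to the limit in \eqref{second} yields
\[c^2\int wP_m\,d\Lambda=c\int wP_m\,d\widetilde\Lambda,\qquad m\ge2.\]
The $P_m$ span all polynomials, so the finite signed measure $w\cdot(c\Lambda-\widetilde\Lambda)$ vanishes. As $w>0$ on $[0,1)$ and neither measure charges $1$, we get $\widetilde\Lambda=c\Lambda$.
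\end{proof}

\begin{proof}[Proof of Corollary \ref{joint}]
Theorem \ref{main} gives $\Lambda=\widetilde\Lambda$. Let $\mathcal V$ be the span of the functions $\PP(\tau_m>\cdot)$, $m\ge2$. By Lemma \ref{span}, $\int_0^\infty(\eta-\widetilde\eta)\varphi\,dt=0$ for all $\varphi\in\mathcal V$. The rates $\lambda_b$ are distinct, so each $\varphi\in\mathcal V$ is a finite combination of the exponentials $e^{-\lambda_bt}$. By the backward equation, $\mathcal V$ is closed under differentiation, and hence it is spanned by those exponentials that it contains.

By Lemma \ref{span}, $\mathcal V$ contains the functions $\PP(T^n_n>\cdot)$. These converge pointwise to the discontinuous function $\I_{\{0\}}$, so $\mathcal V$ has infinite dimension. The Laplace transform of $\eta-\widetilde\eta$ therefore has infinitely many positive zeros. By Descartes' rule for Laplace transforms (see \cite{BS14}), the number of such zeros is at most the number of sign changes, unless the function vanishes a.e. Right-continuity now gives $\eta=\widetilde\eta$.
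\end{proof}

\section{Proof of Theorem \ref{exact}}\label{sec_exact}

Fix $n\ge4$. Let $\pi_2$, $\pi_3$ and $\pi_{22}$ be the partitions of $[n]$ whose non-singleton blocks are, respectively, $\{1,2\}$; $\{1,2,3\}$; and $\{1,2\},\{3,4\}$. Denote their probabilities under the law of $\Pi_n(t)$ by $p_2(t)$, $p_3(t)$ and $p_{22}(t)$. Let $p_*(t)$ be the probability that $\{1,2\}$ is the only non-singleton block of $\Pi_{n-1}(t)$. Finally, let $y$ solve
\[y'(t)=e^{-\lambda_nt}-\lambda_{n-2}\,y(t),\qquad y(0)=0,\]
so that $y$ is positive on $(0,\infty)$ and integrable.

\begin{lem}\label{ode}
We have $\ 2p_3-3p_{22}=2\lambda_{n,3}\,y\ $ and $\ 2p_*-(n-1)p_{22}=2\lambda_{n-1,2}\,y$.
\end{lem}

\begin{proof}
By exchangeability, the forward equations read
\begin{align*}
p_2'&=\lambda_{n,2}\,e^{-\lambda_nt}-\lambda_{n-1}\,p_2,\\
p_3'&=\lambda_{n,3}\,e^{-\lambda_nt}+3\lambda_{n-1,2}\,p_2-\lambda_{n-2}\,p_3,\\
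p_{22}'&=2\lambda_{n-1,2}\,p_2-\lambda_{n-2}\,p_{22},
\end{align*}
with zero initial values. The last two give the first claim. By \eqref{rates}, $\lambda_{n-1}-(n-2)\lambda_{n-1,2}=\lambda_{n-2}$, so the first and third give $2p_2+(n-2)p_{22}=2\lambda_{n,2}\,y$. Add this to the first claim, and use $\lambda_{n,2}+\lambda_{n,3}=\lambda_{n-1,2}$ and $p_*=p_2+p_3+(n-3)p_{22}$.
\end{proof}

The next lemma shows that the spectrum provides $p_3$, $p_{22}$ and $p_*$ integrated against one and the same weight, namely
\[\psi(t):=2\,\E\Big[\eta(t)\prod_{j=1}^{n-3}\int_0^\infty\I\{[j]\in\Pi_{n-2}(s)\}\,\eta(t+s)\,ds\Big].\]
This function is bounded, and it is positive because all the rates $\lambda_{b,2}$ are.

\begin{lem}\label{weight}
We have $\ a_n=\int_0^\infty\psi\,p_3\,dt$, $\ b_n=\int_0^\infty\psi\,p_{22}\,dt\ $ and $\ c_n=\int_0^\infty\psi\,p_*\,dt$.
\end{lem}

\begin{proof}
By conditioning, we may assume that $\eta$ is deterministic. We drop the superscript $n$ and let $\ell_A(t):=\int_t^\infty\I\{A\in\Pi_n(s)\}\eta(s)\,ds$. Then
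\[a_n=2\int_0^\infty\eta(t)\,\E\big[\ell_{123}(t)\,U_n;\ \{1,2,3\}\in\Pi_n(t)\big]\,dt.\]
On the indicated event, the sets $[4],\ldots,[n-1]$ can be blocks only after time $t$. So $U_n>0$ requires each of them to be a union of blocks of $\Pi_n(t)$, which forces $\Pi_n(t)=\pi_3$. From time $t$ on, the blocks $\{1,2,3\},\{4\},\ldots,\{n\}$ evolve like the leaves $1,\ldots,n-2$ of $\Pi_{n-2}$. This gives the formula for $a_n$. The same argument in the sample $[n-1]$ gives the formula for $c_n$.

Now write $\ell_{12}\ell_{34}$ as a double integral and split it along the diagonal. The two halves contribute equally, because $U_n$ is invariant under permutations of $[4]$. Thus
\[\E[\ell_{12}\ell_{34}U_n]=2\int_0^\infty\eta(t)\,\E\big[\ell_{34}(t)\,U_n;\ \{1,2\}\in\Pi_n(t)\big]\,dt.\]
This time two states contribute, $\pi_{22}$ and $\pi_2$. Ordering the blocks of $\pi_{22}$ as $\{3,4\},\{1,2\},\{5\},\ldots,\{n\}$, we see that it contributes $\int_0^\infty\psi\,p_{22}\,dt$. Given $\Pi_n(t)=\pi_2$, we exchange the roles of the blocks $\{1,2\}$ and $\{4\}$ after time $t$. This preserves the law of the future, leaves $U_n$ unchanged and turns $\ell_{34}(t)$ into $\ell_{123}(t)=\ell_{123}$. So the contribution of $\pi_2$ is
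\[2\int_0^\infty\eta(t)\,\E\big[\ell_{123}\,U_n;\ \Pi_n(t)=\pi_2\big]\,dt=2\,\E[\ell_{12}\ell_{123}U_n],\]
where we used that $\{1,2\}\in\Pi_n(t)$ and $\ell_{123}U_n>0$ force $\Pi_n(t)=\pi_2$. Subtracting this term gives the formula for $b_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact} and Corollary \ref{four}]
With $I:=\int_0^\infty\psi\,y\,dt\in(0,\infty)$, the two lemmas give
\[2a_n-3b_n=2\lambda_{n,3}\,I\qquad\text{and}\qquad2c_n-(n-1)b_n=2\lambda_{n-1,2}\,I.\]
This is the theorem. For $n=4$, counting the possible sets of carriers yields
\[\E[Z_{33}]=2\E[\ell_{123}^2],\quad\E[Z_{23}]=12\E[\ell_{12}\ell_{123}],\quad\E[Z_{22}]=3\E[\ell_{12}^2],\quad\E[Z_{2|2}]=3\E[\ell_{12}\ell_{34}].\]
Also $\ell^3_{12}=\ell^4_{12}+\ell^4_{124}$, so $c_4-a_4=\E[\ell_{12}^2]+2\E[\ell_{12}\ell_{123}]$. On the left of \eqref{odds}, the numerator is therefore $4a_4-6b_4=4\lambda_{4,3}I$, and the denominator is $6(c_4-a_4)=6\lambda_{4,2}I$.
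\end{proof}

\section{Proof of Theorem \ref{one}}\label{sec_one}

By Lemma \ref{span}, it is enough to compare expected heights. We look for models in which
\begin{equation}\label{ansatz}
\E[H_n]=\int_0^1(x-x^n)\,\frac{2u(x)}{x(1-x)}\,dx,\qquad n\ge1,
\end{equation}
for a polynomial $u$. For $\Psi\in C[0,1]$ with $\Psi(0)=0$, let
\[\cT_u\Psi(y):=\int_y^1u(x)\,\Psi\Big(\frac yx\Big)\,dx+\int_{1-y}^1u(1-x)\,\Psi\Big(\frac{1-y}x\Big)\,dx.\]
This is a continuous function on $[0,1]$ that vanishes at both endpoints. In the first lemma, the generator of the $\Lambda$-Wright-Fisher process is written in terms of second derivatives, an idea taken from Griffiths \cite{Gri14}.

\begin{lem}\label{flux}
Let $\e\ge0$ and $\Psi\in C^2[0,1]$, with $\Psi(0)=\Psi'(0)=0$ and $\Psi''\ge0$. Suppose that
\begin{equation}\label{eq}
u(y)+\e\,\cT_u\Psi(y)=1-y,\qquad0\le y\le1.
\end{equation}
Then \eqref{ansatz} holds for the model $(\Lambda,1)$ with $\Lambda(dp)=\delta_0(dp)+\frac\e2\,p^2\,\Psi''(1-p)\,dp$.
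\end{lem}

\begin{proof}
Let $n\ge2$ and $\varphi(x):=x^n$. By the binomial theorem, $\sum_{k=2}^n\binom nk\lambda_{n,k}(x^{n-k+1}-x^n)$ equals
\[\frac{x(1-x)}2\varphi''(x)+\frac\e2\int_0^1\big[x\varphi(1-q+qx)+(1-x)\varphi(qx)-\varphi(x)\big]\Psi''(q)\,dq.\]
By Taylor's formula at $x$, in which the first-order terms cancel, the bracket is
\[x\int_x^1\big(1-y-q(1-x)\big)^+\varphi''(y)\,dy+(1-x)\int_0^x(y-qx)^+\varphi''(y)\,dy.\]
Since $\int_0^1(r-q)^+\Psi''(q)\,dq=\Psi(r)$, the whole expression becomes
\[\frac{x(1-x)}2\Big[\varphi''(x)+\e\int_x^1\Psi\Big(\frac{1-y}{1-x}\Big)\varphi''(y)\,dy+\e\int_0^x\Psi\Big(\frac yx\Big)\varphi''(y)\,dy\Big].\]
We multiply by $2u(x)/(x(1-x))$ and integrate. With $z_n$ denoting the right-hand side of \eqref{ansatz}, this gives
\begin{equation}\label{rec}
\sum_{k=2}^n\binom nk\lambda_{n,k}(z_n-z_{n-k+1})=1,
\end{equation}
because $\int_0^1(u+\e\cT_u\Psi)\varphi''\,dy=\int_0^1(1-y)\varphi''(y)\,dy=1$. Together with $z_1=0$, this is the recursion that determines $\E[\tau_n]$.
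\end{proof}

Next we solve \eqref{eq}. Let $v(y):=y(1-y)^2(5-y)$, and for $\e>0$ and $|\theta|\le1$ put
\begin{equation}\label{u}
u(y):=1-y-\e\big(v(y)+\theta\,y(1-y)\big).
\end{equation}

\begin{prop}\label{solve}
For every sufficiently small $\e>0$, there are $\theta\in[-1,1]$ and $\Psi\in C^2[0,1]$, with $\Psi(0)=\Psi'(0)=0$ and $\Psi''>0$ on $(0,1]$, such that \eqref{eq} holds for the polynomial \eqref{u}.
\end{prop}

\begin{proof}
We have to solve $\cT_u\Psi=v+\theta y(1-y)$. All estimates below are uniform in $\theta$. Write $u(y)=\sum_ku_ky^k$ and $u(1-y)=\sum_k\bar u_ky^k$. The coefficients are
\begin{align*}
(u_0,\ldots,u_4)&=\big(1,\ -1-\e(5+\theta),\ \e(11+\theta),\ -7\e,\ \e\big),\\
(\bar u_0,\ldots,\bar u_4)&=\big(0,\ 1-\e\theta,\ -\e(4-\theta),\ 3\e,\ \e\big),
\end{align*}
with $\sum_ku_k=0$ and $\sum_k\bar u_k=1$. A substitution shows that
\begin{equation}\label{J}
\cT_u\Psi(y)=\sum_{k=0}^4\big(u_kJ_k(y)+\bar u_kJ_k(1-y)\big),\qquad J_k(y):=y^{k+1}\int_y^1\frac{\Psi(r)}{r^{k+2}}\,dr.
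\end{equation}
For $\Psi(q)=q^M$ with $M\ne k+1$, we have $J_k(y)=(y^{k+1}-y^M)/(M-k-1)$. Hence $\cT_{1-y}$ maps $q^3$ to $\frac32y(1-y)^2$ and $q^4$ to $\frac13y(1-y)^2(4-y)$, so that
\begin{equation}\label{zero}
\cT_{1-y}\Psi_*=v\qquad\text{for}\qquad\Psi_*(q):=\tfrac23q^3+3q^4.
\end{equation}
We perturb this solution. For $\e>0$ the term $q^3$ would produce a logarithm in $J_2$, so we shift its exponent to $3+\delta$, where $\delta$ solves
\begin{equation}\label{delta}
\sum_{k=0}^4\frac{\bar u_k}{2+\delta-k}=0.
\end{equation}
After multiplication by $\delta$, the implicit function theorem provides a solution $\delta=\e(4-\theta)+O(\e^2)$ that is continuous in $\theta$. We take $\e$ so small that $0<\delta\le1/2$.

Let $\cB$ be the Banach space of all $\rho\in C[0,1]$ with
\[\|\rho\|:=|\rho(0)|+\sup_{0<q\le1}q^{-1/2}|\rho(q)-\rho(0)|<\infty.\]
For $\rho\in\cB$, define
\[\Psi_\rho(q):=\rho(0)\frac{q^{3+\delta}}6+\int_0^q(q-r)\,r\,\big(\rho(r)-\rho(0)\big)\,dr\qquad\text{and}\qquad\cS\rho(q):=(\cT_u\Psi_\rho)'''(1-q),\]
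the latter at first for $0<q<1$. We show in steps (a) to (c) that $\cS$ is a bounded operator on $\cB$ that is close to an invertible one.

\medskip

(a) Let
\[\cK\rho(q):=\frac1{(1-q)^2}\int_0^{1-q}r\rho(r)\,dr,\qquad\cK\rho(1):=\frac{\rho(0)}2.\]
Then $\|\cK\rho\|_\infty\le\frac12\|\rho\|_\infty$. Using the Cauchy-Schwarz inequality for $q\le1/2$ and the trivial bound for $q\ge1/2$, we also get
\begin{equation}\label{K}
\|\cK\rho\|\le C\Big(\|\rho\|_{L^2(0,1)}+\sup_{q\le1/2}|\rho(q)|\Big).
\end{equation}
Thus $\cK^j$ has norm $O(2^{-j})$ on $\cB$, and $\mathrm{Id}+\cK$ is invertible on $\cB$.

\medskip

(b) Suppose that $\rho(0)=0$, and let $\Psi=\Psi_\rho$. Then $\Psi''(y)=y\rho(y)$ and $|\Psi^{(i)}(y)|\le\|\rho\|\,y^{7/2-i}$ for $i=0,1,2$. Differentiating three times gives $J_k'''=W_k-\rho$, where
\[W_k(y):=(k^3-k)\,y^{k-2}\int_y^1\frac{\Psi(r)}{r^{k+2}}\,dr-k(k-1)\frac{\Psi(y)}{y^3}-(k-1)\frac{\Psi'(y)}{y^2}\,.\]
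The bounds on $\Psi$ imply $|W_k(1)|\le C\|\rho\|$ and $|W_k'(y)|\le C\|\rho\|\,y^{-1/2}$. So $W_k$ is H\"older continuous of order $1/2$ on $[0,1]$, and both $W_k$ and $W_k(1-\cdot)$ have norm $O(\|\rho\|)$ in $\cB$. Note that $W_1=0$ and $W_0(1-q)=\cK\rho(q)$. From \eqref{J}, $\sum_ku_k=0$ and $\sum_k\bar u_k=1$, we obtain
\[\cS\rho=\rho+\sum_{k=0}^4\big(u_kW_k(1-\cdot)-\bar u_kW_k\big)=(\mathrm{Id}+\cK)\rho+O(\e\|\rho\|)\qquad\text{in }\cB.\]

\medskip

(c) Now let $\rho=1$. By \eqref{delta}, the multiples of $(1-y)^{3+\delta}$ in \eqref{J} cancel, and
\[6\,\cT_u\Psi_1(y)=\sum_{k=0}^4\frac{u_ky^{k+1}+\bar u_k(1-y)^{k+1}}{2+\delta-k}-\kappa\,y^{3+\delta},\qquad\kappa:=\sum_{k=0}^4\frac{u_k}{2+\delta-k}\,.\]
Here
\[\kappa=\frac{15}{4-\theta}-\frac32+O(\e)\in[1,4]\qquad\text{and}\qquad\frac{u_2-\bar u_2}\delta=\frac{15}{4-\theta}+O(\e).\]
In the third derivative, the terms $k=0,1$ vanish and the terms $k=3,4$ are $O(\e)$. The function $(1-q)^\delta$ has norm at most $2$. Therefore
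\[\cS1=\tfrac32+\omega+O(\e)\quad\text{in }\cB,\qquad\text{where}\quad\omega(q):=\kappa\big(1-(1-q)^\delta\big).\]
We have $(\mathrm{Id}+\cK)1=3/2$ and
\begin{equation}\label{omega}
0\le\omega(q)\le4\min\Big(q,\ \delta\log\frac1{1-q}\Big).
\end{equation}
So $\|\omega\|\le4$, and $\|\cK\omega\|=O(\e)$ by \eqref{K}. Let $\cN\rho:=\rho(0)\,\omega$. Together with (b), we have shown that
\[\cS=(\mathrm{Id}+\cK)(\mathrm{Id}+\cN)+O(\e)\]
in operator norm. Although $\cN$ is not small, it satisfies $\cN^2=0$, because $\omega(0)=0$. Hence $\cS$ is invertible for small $\e$, with
\[\cS^{-1}=(\mathrm{Id}-\cN)(\mathrm{Id}+\cK)^{-1}+O(\e).\]

\medskip

(d) We have $v'''(1-q)=18+24q=(\mathrm{Id}+\cK)(4+36q)$. The solution of $\cS\rho=v'''(1-\cdot)$ is therefore
\[\rho=4+36q-4\omega+O(\e)\qquad\text{in }\cB.\]
By \eqref{omega} and $\delta\le1/2$, for small $\e$ and all $0<q\le1$,
\[\frac{\Psi_\rho''(q)}q=\rho(0)\frac{(3+\delta)(2+\delta)}6\,q^\delta+\rho(q)-\rho(0)\ge3q^\delta+20q-C\e\,q^{1/2}>0.\]

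The function $\cT_u\Psi_\rho-v$ is continuous on $[0,1]$, vanishes at both endpoints and has third derivative zero in between. So it equals $\Theta\,y(1-y)$ for some number $\Theta=\Theta(\theta)$. By \eqref{omega}, $\Psi_\rho=\Psi_*+O(\e)$ uniformly on $[0,1]$, and \eqref{zero} gives $\Theta=O(\e)$. For fixed $\e$, the formulae in (b) and (c) show that $\cS$ depends continuously on $\theta$, since $\delta\mapsto(1-q)^\delta$ is continuous from $(0,1)$ to $\cB$. Thus $\Theta$ is a continuous map of $[-1,1]$ into itself. At a fixed point $\theta$, the function $\Psi=\Psi_\rho$ solves \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
(i) Take $u$ from Proposition \ref{solve} and $\Lambda$ from Lemma \ref{flux}. It remains to find a history for which Kingman's coalescent satisfies \eqref{ansatz}. As in \cite{MFP08}, we use that its jump rates are sparse. Since $\sum_{j\ge2}1/\binom j2<\infty$, none of the functions $e^{-\binom j2t}$ lies in the closed span of the others in $L^2(0,1)$; see \cite{Sch59} or \cite{FR71}. So there is a biorthogonal family in $L^2(0,1)$. Convolving it with a non-negative smooth bump function and normalizing, we obtain $\chi_j\in C_c^\infty(0,\infty)$ with
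\[\int_0^\infty\chi_j(t)\,e^{-\binom i2t}\,dt=\I\{i=j\},\qquad i,j\ge2.\]

Let $\mathcal G\varphi:=\frac12x(1-x)\varphi''$ act on polynomials. For Kingman's coalescent, $e^{t\mathcal G}x^n=\E[x^{N_n(t)}]$, so the derivative of $e^{t\mathcal G}(x-x^n)$ at $0$ is $\PP(\tau_n>t)$. Hence \eqref{ansatz} holds for $(\delta_0,\eta)$ if and only if
\begin{equation}\label{dual}
\int_0^\infty\eta(t)\,(e^{t\mathcal G}\varphi)'(0)\,dt=\int_0^1\varphi(x)\frac{2u(x)}{x(1-x)}\,dx
\end{equation}
for all polynomials $\varphi$ that vanish at $0$ and $1$. A basis of this space is given by $\varphi_j=x(1-x)\Gamma_j$, $j\ge2$, where $\Gamma_j$ is the orthogonal polynomial of degree $j-2$ for the weight $x(1-x)$, normalized by $\Gamma_j(0)=1$. By Jacobi's differential equation, $\mathcal G\varphi_j=-\binom j2\varphi_j$. So \eqref{dual} amounts to
\[\int_0^\infty\eta(t)\,e^{-\binom j2t}\,dt=2\int_0^1\Gamma_j(x)u(x)\,dx,\qquad j\ge2.\]
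By Lemma \ref{flux} with $\e=0$, these equations hold for $\eta=1$ and $u=1-x$. The polynomial \eqref{u} differs from $1-x$ by $\e x(1-x)$ times a quadratic. This changes the right-hand side by numbers $\beta_j$, with $\beta_j=0$ for $j\ge5$ by orthogonality and $\beta_j=O(\e)$ otherwise. Therefore
\[\eta:=1+\beta_2\chi_2+\beta_3\chi_3+\beta_4\chi_4\]
solves all the equations, and it is positive for small $\e$.

\medskip

(ii) Let $z_n$ be the common expected heights. For Kingman's coalescent, $\tau_n$ is distributed as $\tau_{n-1}$ plus an independent exponential variable of rate $\binom n2$. As $\eta$ is non-increasing,
\[\binom n2(z_n-z_{n-1})=\E[\eta(\tau_n)]\le\E[\eta(\tau_2)]=z_2,\]
and so $z_n-z_j\le2z_2(1/j-1/n)$ for $1\le j\le n$. In the model $(\Lambda,1)$, the $z_n$ satisfy \eqref{rec}, and $z_2=1/\Lambda([0,1))$. Combining these facts, we get
\[\Lambda([0,1))\le\sum_{k=2}^n\binom nk\lambda_{n,k}\frac{2(k-1)}{n(n-k+1)}=\int\E\Big[\frac{2(n-1)}{K(n-K+1)}\Big]\,\Lambda(dp),\]
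where $K-2$ is binomial with parameters $n-2$ and $p$. The fraction inside the expectation is at most $2$. It equals $1$ for $p=0$ and tends to $0$ in probability for $0<p<1$. Letting $n\to\infty$ gives $\Lambda([0,1))\le\Lambda(\{0\})$, as claimed.
\end{proof}

\end{document}
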